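\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Exp}{{\mathbb E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{Capacity Region of $K$ User Nearly Degraded Interference Channels to Within a Constant Gap}
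\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers $K$-user Gaussian interference channels whose gain matrix is a rank-one matrix plus a perturbation of size $\eps$. The family starts at the degraded channel, which has one degree of freedom, and ends at the fully generic channel, which has $K/2$. For Gaussian perturbations that vary with time, the model is Rician fading with a common line-of-sight component. This paper determines its ergodic capacity region to within $O(\log K)$ bits per user, for every $K$, every power $P$ and every Rice factor $\eps^{-2}\ge1$. Up to this gap, the only constraints are that any $s\ge2$ users share at most $\frac12\log(1+P)+\frac{s-2}{4}\log(1+\eps^2P)$ bits per real dimension. For constant channels, the same polytope gives the generalized degrees of freedom region for almost every perturbation, and the capacity region to within a constant for a dense set of perturbations. The converse uses a new genie, a virtual receiver that imitates two groups of receivers at once. The matching scheme adds a common stream and a private stream to interference alignment.
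\end{abstract}

\section{Introduction}
The capacity region of the two-user Gaussian interference channel is known to within one bit \cite{ETW}. With $K$ users, two opposite situations are well understood. At one end are degraded channels, whose gain matrices have rank one. Jose and Vishwanath \cite{JV} found their sum capacity using genie-MAC (multiple access channel) bounds, extending the two-user result of Sato \cite{Sato}. Tuninetti \cite{Tuninetti} gave further channels with an exact sum capacity. In a degraded channel the users share a single degree of freedom (DoF), and successive cancellation attains the sum capacity.

At the other end are generic channels, where interference alignment gives $K/2$ DoF. This holds for time-varying gains \cite{CJ} and for almost all constant gains \cite{Motahari}. If the gains fade with uniform phases, ergodic alignment gives each user half of its interference-free rate at any signal to noise ratio (SNR) \cite{NGJV}, and this is optimal for a class of networks \cite{JafarErgodic}.

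Neither description applies between the two ends. Almost every perturbation of a degraded channel, however small, has $K/2$ DoF, yet capacity at a fixed SNR is continuous in the gains. The same singularity appears in the generalized DoF (GDoF) of the symmetric channel, at the point where interference and signal are equally strong \cite{JafarVishwanath}. The symmetric channel was approximated outside an outage set in \cite{OEN}. That analysis uses the equality of all cross gains, which a generic perturbation destroys. The intermediate range is also the natural one when a cluster of transmitters sees a distant cluster of receivers. The line-of-sight matrix then has rank one, and scattering perturbs it. Ergodic alignment in its usual form does not cover this case, because gains with a nonzero mean are not symmetric under a change of sign.

In this paper, our first goal is an outer bound that is tight throughout this range. For an even number of users, a genie-MAC argument in the tradition of \cite{Kramer,JF,JV} is enough: half of the receivers, acting together, can decode every message. For an odd number of users no such half exists, and averaging the even bounds leaves an unbounded gap. We construct a virtual receiver that coincides with one group of receivers when one set of inputs is known, and with a second group when another set is known. Its information enters two bounds with opposite signs and cancels. Cancelling genie terms across bounds is the idea behind genie chains \cite{WSJ}, and the submodularity that we use goes back to \cite{KV}.

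Our second goal is to meet this bound. Alignment can separate the users only through the perturbation, so it gives each of them half the capacity of a link with SNR $\eps^2P$. We show that one user can, at the same time, collect the whole difference between the capacities at SNRs $P$ and $\eps^2P$. It obtains half of this difference from a common message \cite{HK} sent above the aligned signals. It obtains the other half from a private message sent below them, which it recovers by aligning all interference on a lattice at its own receiver, as in \cite{BPT,NG}. The outcome is a closed-form description of the entire capacity region, for any number of users, to within a gap that depends on neither $P$ nor $\eps$.

Section~\ref{sec:model} describes the channel, and Section~\ref{sec:outer} proves the outer bound. Section~\ref{sec:fading} treats Rician fading, and Section~\ref{sec:constant} treats constant channels. Section~\ref{sec:conclude} lists what remains open.

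\section{System Model}
\label{sec:model}

There are $K\ge2$ transmitter-receiver pairs with independent messages. At time $t$, receiver $i$ observes
\begin{equation}
Y_i[t]=\sum_{j}h_{ij}[t]X_j[t]+Z_i[t].
\end{equation}
The noise is white and Gaussian with unit variance, and each transmitter has average power at most $P$. Signals are real or complex, and we put $\nu=1$ or $\nu=2$ accordingly. Rates are in bits per real dimension. The capacity region, under vanishing average error probability, is denoted by $\cC$.

A {\em nearly degraded} channel has gains
\[
h_{ij}=a_ib_j(1+\eps e_{ij}),\qquad 0<\eps\le1 .
\]
Setting $\eps=0$ would give the degraded channel $\ba\bb^T$. The phases of $a_i$ and $b_j$ can be removed at the terminals. If their magnitudes lie in $[1/\beta,\beta]$, then $\cC$ lies between the regions of the channel with $a_i=b_j=1$ at powers $\beta^{-4}P$ and $\beta^4P$. This adds $O(\log\beta)$ to the gaps below, so we assume from now on that
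\begin{equation}
h_{ij}=1+\eps e_{ij}.
\end{equation}

We consider two models for the matrix $\bE=(e_{ij})$.
\begin{itemize}
\item In the {\em Rician} model, the $e_{ij}[t]$ are standard (real or circularly symmetric) Gaussians, independent across links and time. The Rice factor is $\eps^{-2}$. All nodes know $\bE[t]$. Our scheme uses this knowledge causally. Our converse allows noncausal knowledge and power control.
\item In the {\em constant} model, the channel is real and $\bE$ is fixed and known. We let $P\to\infty$ with $\eps=P^{-\alpha/2}$ for a fixed $\alpha>0$.
\end{itemize}

Put $L_0=\frac12\log(1+P)$ and $L_1=\frac12\log(1+\eps^2P)$. The polytope of interest, $\cR$, consists of the nonnegative rate vectors with
\begin{equation}
\label{eq:R}
\sum_{i\in S}R_i\le L_0+\Big(\frac{|S|}{2}-1\Big)L_1\quad\text{for all } |S|\ge2 .
\end{equation}
Two regions are {\em within $g$ bits} of each other if each point of either one lies in the other after every $R_i$ is replaced by $\max(R_i-g,0)$.

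\subsection{Notation}
We write $R_S=\sum_{i\in S}R_i$. The submatrix of $\bH=(h_{ij})$ with rows $A$ and columns $B$ is $\bH_{A,B}$. The matrix $\bG_T$ keeps the columns $T$ of $\bG$, and $(\bG;\bG')$ stacks two matrices. The all-ones vector is $\mathbf 1$ and the $i$-th unit vector is $\bu_i$. Define
\[
\Theta=K\max_{i,j}\big\{2,\,|e_{ij}|,\,|e_{ii}|^{-1},\,|h_{ij}|^{-1}\big\},\qquad \theta=\Exp\log\Theta .
\]
A row vector is {\em flat} if each of its entries differs from $1$ by at most $\eps\Theta^2$. The rows of $\bH$ are flat. Constants implied by $O(\cdot)$ are absolute in Sections~\ref{sec:outer} and~\ref{sec:fading}.

\section{Outer Bound on Capacity Region of Nearly Degraded Channels}
\label{sec:outer}

This section applies to both models. We need to compare linear observations of the inputs up to an error that does not grow as $\eps\to0$, even though the matrices involved become singular. We first collect the rules for such comparisons, and then apply them to even and odd sets of users.

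Fix a code of length $n$. Let $\bG$ be a matrix that depends on the current state $\bE[t]$ and whose columns are indexed by a set of users. Let $X$ be the vector of their inputs, let $Z$ be fresh white noise, and define
\[
\cI(\bG)=\frac1{\nu n}\,I\big(X^n;(\bG X+Z)^n\,\big|\,\bE^n\big).
\]
Given $\bE^n$, the inputs are independent. Hence $\cI(\bG_T)$ is the information in the same observation when the inputs outside $T$ are known. Suppose that $T\subseteq S$, and that $\bG$ has columns $S$ and contains the rows of $\bH_{T,S}$. Revealing the messages outside $S$ and applying Fano's inequality gives
\begin{equation}
\label{eq:fano}
R_T\le\cI(\bG)-\cI(\bG_{S\setminus T}).
\end{equation}
Here and below we omit terms that vanish as $n\to\infty$. Adding rows to $\bG$ cannot decrease $\cI(\bG)$.

\begin{lem}
\label{lem:rules}
The following hold.
\begin{enumerate}
\item[(a)] $\cI(\bG;\bM\bG)\le\cI(\bG)+\frac12\Exp\log\det(\bI+\bM\bM^*)$.
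\item[(b)] If $\bg$ is flat, then $\cI(\bg)\le L_0+O(\theta)$. If $\bG$ also has a flat row, then $\cI(\bG;\bg)\le\cI(\bG)+L_1+O(\theta)$.
\item[(c)] If $T_0,T_1,T_2$ partition the columns of $\bG$, then
\[
\cI(\bG)+\cI(\bG_{T_0})\le\cI(\bG_{T_0\cup T_1})+\cI(\bG_{T_0\cup T_2}).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
All entropies are conditioned on $\bE^n$, and we bound them letter by letter by Gaussian entropies.

For (a), let $Y=\bG X+Z$ and $Y'=\bM\bG X+Z'$. The increase in information is $h(Y'|Y)-h(Z')$, and $h(Y'|Y)\le h(Y'-\bM Y)=h(Z'-\bM Z)$.

For (b), let $P_t=\Exp[\|X[t]\|^2\,|\,\bE^n]$, whose average over time and states is at most $KP$. The output of $\bg$ has conditional power at most $\Theta^{O(1)}(1+P_t)$. Its difference from the output of another flat row has conditional power at most $\Theta^{O(1)}(1+\eps^2P_t)$. Take logarithms and apply Jensen's inequality to the factor containing $P_t$.

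Part (c) states that $I(X_{T_1};Y)\le I(X_{T_1};Y|X_{T_2})$, which follows from independence.
\end{IEEEproof}

By (b), any matrix $\bG$ with $k$ flat rows satisfies
\begin{equation}
\label{eq:krows}
\cI(\bG)\le L_0+(k-1)L_1+O(k\theta).
\end{equation}
The determinant of a $k\times k$ matrix with flat rows is of order $\eps^{k-1}$ at most. The next lemma shows that a matrix attaining this order is as informative as any other with flat rows.

\begin{lem}
\label{lem:square}
Let $\bG$ be an invertible $k\times k$ matrix with flat rows. Let $\bG'$ have the same columns and at most $K$ rows, all flat. Then
\[
\cI(\bG')\le\cI(\bG)+O(k\theta)+\Exp\log\frac{\eps^{k-1}}{|\det\bG|}.
\]
\end{lem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:rules}(a) with $\bM=\bG'\bG^{-1}$. With $\mathbf F=(\bG;\bG')$, we have
\[
\det(\bI+\bM\bM^*)=\det(\mathbf F^*\mathbf F)/|\det\bG|^2 .
\]
The matrix $\mathbf F$ is within $\eps\Theta^{O(1)}$ in norm of a rank-one matrix. Its largest singular value is therefore at most $\Theta^{O(1)}$, and its other $k-1$ singular values are at most $\eps\Theta^{O(1)}$.
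\end{IEEEproof}

Next, we attach a square matrix $\bG^S$ to each set $S$ of at least two users. Relabel the users so that $S=A\cup B$ or $S=\{0\}\cup A\cup B$, where
\[
A=\{1,\ldots,m\},\qquad B=\{m+1,\ldots,2m\}.
\]
If $|S|$ is even, let $\bG^S=\bH_{A,B}$.

If $|S|$ is odd, we define the {\em virtual receiver} $\bN$. It has one row for each pair $(i,l)\in A\times B$ with $i=1$ or $l=m+1$, so $2m-1$ rows in all. Row $(i,l)$ observes
\begin{equation}
\label{eq:virtual}
X_0+\sum_{j\in B}\frac{h_{ij}}{h_{i0}}X_j+\sum_{j\in A}\frac{h_{lj}}{h_{l0}}X_j .
\end{equation}
These rows are flat, because $h_{ij}/h_{i0}=1+\eps(e_{ij}-e_{i0})/h_{i0}$. When $X_A$ is known, (\ref{eq:virtual}) is a scaled copy of the signal at receiver $i$. When $X_B$ is known, it is a scaled copy of the signal at receiver $l$. Let $\bh_0=\bH_{\{0\},S}$ and $\bG^S=(\bN;\bh_0)_{A\cup B}$.

In both cases $\bG^S$ is square with flat rows. With $k$ denoting its size, put
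\[
D_S=\max\Big\{0,\ \Exp\log\frac{\eps^{k-1}}{|\det\bG^S|}\Big\}.
\]

\begin{thm}
\label{thm:outer}
Every point of $\cC$ satisfies $R_i\le L_0+O(\theta)$ for all $i$ and, for all $|S|\ge2$,
\[
R_S\le L_0+\Big(\frac{|S|}2-1\Big)L_1+O(|S|\theta)+D_S .
\]
\end{thm}
\begin{IEEEproof}
The single-user bound follows from (\ref{eq:fano}) and (\ref{eq:krows}). In the rest of the proof, $\lesssim$ hides a term $O(|S|\theta)$.

Case-I ($|S|=2m$): By (\ref{eq:fano}) and Lemma~\ref{lem:square},
\begin{align*}
R_A&\le\cI(\bH_{A,S})-\cI(\bH_{A,B}),\\
R_B&\le\cI(\bH_{B,B})\lesssim\cI(\bH_{A,B})+D_S .
\end{align*}
Add these and apply (\ref{eq:krows}) to $\bH_{A,S}$.

Case-II ($|S|=2m+1$): First, give the output of $\bN$ to receiver $0$. By (\ref{eq:fano}) and Lemma~\ref{lem:square},
\begin{align*}
R_0&\le\cI(\bN;\bh_0)-\cI(\bG^S),\\
R_{A\cup B}&\le\cI(\bH_{A\cup B,A\cup B})\lesssim\cI(\bG^S)+D_S .
\end{align*}
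Adding these and using Lemma~\ref{lem:rules}(b), we obtain
\begin{equation}
\label{eq:first}
R_S\lesssim\cI(\bN)+L_1+D_S .
\end{equation}

Second, use no genie. Each row of $\bN_{B\cup\{0\}}$ is a row of $\bH_{A,B\cup\{0\}}$ divided by some $h_{i0}$. Lemma~\ref{lem:rules}(a) then gives $\cI(\bN_{B\cup\{0\}})\lesssim\cI(\bH_{A,B\cup\{0\}})$, and the same holds with $A$ and $B$ exchanged. Since $\bN_{\{0\}}$ is a column of ones, it also gives $\cI(h_{00})\lesssim\cI(\bN_{\{0\}})$. Therefore, (\ref{eq:fano}) yields
\begin{align*}
R_A&\lesssim\cI(\bH_{A,S})-\cI(\bN_{B\cup\{0\}}),\\
R_B&\lesssim\cI(\bH_{B,S})-\cI(\bN_{A\cup\{0\}}),\\
R_0&\lesssim\cI(\bN_{\{0\}}).
\end{align*}
Add these three bounds, and apply Lemma~\ref{lem:rules}(c) and (\ref{eq:krows}):
\begin{equation}
\label{eq:second}
R_S\lesssim2L_0+2(m-1)L_1-\cI(\bN).
\end{equation}
The sum of (\ref{eq:first}) and (\ref{eq:second}) is $2R_S\lesssim2L_0+(2m-1)L_1+D_S$, as required.
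\end{IEEEproof}

To control $D_S$, we identify one term of the determinant.

\begin{lem}
\label{lem:det}
Let $k$ be the size of $\bG^S$. There are $k-1$ entries of $\bE$ such that $\det\bG^S$ is affine in each of them, and the coefficient of their product is $\pm\eps^{k-1}\gamma$. Here $\gamma$ is a product of at most $k$ factors $h_{ij}^{\pm1}$, none of which involves these entries.
\end{lem}
\begin{IEEEproof}
For even $|S|$, take $e_{i,m+i}$ for $2\le i\le m$. Then $\gamma=h_{1,m+1}$.

For odd $|S|$, take $e_{i,m+i}$ and $e_{m+i,i}$ for $2\le i\le m$, together with $e_{01}$. Each occurs in exactly one position of $\bG^S$. The entry $e_{i,m+i}$ occurs in row $(i,m+1)$ and column $m+i$. The entry $e_{m+i,i}$ occurs in row $(1,m+i)$ and column $i$. The entry $e_{01}$ occurs in row $\bh_0$ and column $1$. These positions lie in distinct rows and columns, and they leave only row $(1,m+1)$ and column $m+1$. Hence $\gamma=h_{1,m+1}/\prod_ih_{i0}$, where $i$ ranges over $(A\cup B)\setminus\{m+1\}$.
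\end{IEEEproof}

\section{Capacity Region of $K$-user Rician Interference Channels}
\label{sec:fading}

In the Rician model, the density of $h_{ij}$ on $\{|h|\le1/2\}$ is bounded uniformly in $\eps$. Thus $|e_{ij}|^{\pm1/2}$ and $|h_{ij}|^{-1/2}$ have uniformly bounded means. Bounding the maximum in $\Theta^{1/2}$ by a sum and using Jensen's inequality, we get
\begin{equation}
\label{eq:theta}
\theta=O(\log K).
\end{equation}

\subsection{Achievability}
Only two kinds of points have to be achieved. Define
\[
\bv_i=\tfrac12L_1\mathbf 1+(L_0-L_1)\bu_i .
\]

\begin{lem}
\label{lem:corners}
Every point of $\cR$ is dominated by a convex combination of the points $\bv_i$ and $L_0\bu_i$.
\end{lem}
\begin{IEEEproof}
Order the rates so that $R_1\ge R_2\ge\cdots$. If $R_2\ge L_1/2$, apply (\ref{eq:R}) to $S=\{i:R_i\ge L_1/2\}$. This gives $\sum_{i\in S}(R_i-L_1/2)\le L_0-L_1$, so a convex combination of the $\bv_i$ dominates the point. Otherwise, let $\lambda=2R_2/L_1$. The point $\lambda\bv_1+(1-\lambda)L_0\bu_1$ has first coordinate $L_0-R_2\ge R_1$, and its other coordinates equal $R_2$.
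\end{IEEEproof}

A user transmitting alone achieves $\frac12\Exp\log(1+|h_{ii}|^2P)\ge L_0-\theta$. By symmetry and time sharing, it remains to achieve $\bv_1$. We use the following bound of Ozarow and Wyner \cite{OW}.

\begin{lem}
\label{lem:ow}
Let the possible values of a discrete variable $T$ be at least $\delta$ apart. If an estimate $\hat T$ computed from $Y$ satisfies $\Exp|T-\hat T|^2\le\sigma^2\delta^2$, then $H(T|Y)\le\frac\nu2\log(1+\sigma^2)+O(1)$.
\end{lem}
\begin{IEEEproof}
Let $\Delta$ be independent and uniform on the open ball of radius $\delta/2$. Then $H(T|Y)=h(T+\Delta|Y)-h(\Delta)\le h(T-\hat T+\Delta)-h(\Delta)$. Bound the first term by a Gaussian entropy.
\end{IEEEproof}

We may assume $P\ge1$, since otherwise $L_0\le1/2$. Put
\[
c=\sqrt P/5,\quad q=\max\{1,\lfloor\eps\sqrt P\rfloor\},\quad p=\lfloor\sqrt P/q\rfloor .
\]
Then $\eps p\le2$, $pq\le\sqrt P$, $\log q=L_1+O(1)$ and $\log(pq)=L_0+O(1)$. Let $\cQ_k$ be the grid $\{0,1/k,\ldots,(k-1)/k\}$ in each of the $\nu$ real dimensions. The following symbols are independent and uniform:
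\[
W_j\in c\,\cQ_q\ \ (1\le j\le K),\quad U\in c\,\cQ_p,\quad V\in(c/q)\,\cQ_p .
\]
User $j$ owns the aligned symbol $W_j$. User 1 also owns the common symbol $U$ and the private symbol $V$.

Let $\bar\bE$ be $\bE$ with its diagonal negated, which has the same law as $\bE$. We pair a slot in state $\bE$, where $\mathrm{Re}\,e_{11}>0$, with a slot in state $\bar\bE$. Only the perturbation is mirrored, and the mean is left unchanged. With $\mu=\min\{1,|h_{12}|,\ldots,|h_{1K}|\}\ge1/\Theta$, the inputs are
\begin{equation}
\label{eq:inputs}
X_1=\mu(W_1+V\pm U),\qquad X_j=\mu W_j/h_{1j}\ \ (j\ge2).
\end{equation}
The sign is $+$ in state $\bE$ and $-$ in state $\bar\bE$. All inputs have magnitude at most $\sqrt P$.

Exact pairing is justified by quantization, as in \cite{NGJV}. Partition the half-space $\mathrm{Re}\,e_{11}>0$ into finitely many cells, all but one of small diameter and the last of small probability. Pair the $k$-th visit to each cell with the $k$-th visit to its mirror image. Almost all slots get paired, and each pair of cells forms a memoryless two-slot channel. Use random codes over the symbols above and treat interference as noise. Each user then achieves, per pair of slots, the mutual information between its symbols and its two outputs given the states. As the partition is refined, the joint law converges weakly to the exactly paired one. Mutual information is lower semicontinuous, so it is enough to analyze exact pairs.

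Let $Y_i$ and $\bar Y_i$ be the two outputs. Put $Y_i^{\mp}=(Y_i\mp\bar Y_i)/(2\mu)$. From (\ref{eq:inputs}),
\begin{align}
Y_i^-&=h_{i1}U+\frac{\eps e_{ii}}{h_{1i}}W_i+Z_i^-,\qquad i\ge2,\label{eq:di}\\
Y_1^-&=U+\eps e_{11}(W_1+V)+Z_1^-,\label{eq:d1}\\
Y_1^+&=V+\sum_{j=1}^KW_j+\eps e_{11}U+Z_1^+,\label{eq:s1}
\end{align}
where each noise has variance at most $\Theta^2$.

\begin{lem}
\label{lem:pair}
Given the states and its two outputs, each receiver has conditional entropy $O(\theta)$ about its own symbols.
\end{lem}
\begin{IEEEproof}
Fix the state. We estimate the symbols one after another, each time conditioning on those already treated. We check that every root mean square error is at most $\Theta^{O(1)}$ times the grid spacing. The chain rule and Lemma~\ref{lem:ow} then give $O(\log\Theta)$, whose mean over the half-space is $O(\theta)$.

Every receiver first estimates $U$ from (\ref{eq:di}) or (\ref{eq:d1}). The error is $\Theta^{O(1)}(\eps c+1)$. The spacing $c/p$ is at least $1/5$ and at least $\eps c/2$.

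Next, receiver $i$ removes $U$ and estimates $W_i$ from the same equation. If $q=1$, then $W_i=0$. Otherwise, the spacing is $c/q\ge1/(5\eps)$. The noise contributes an error $\Theta^{O(1)}/\eps$. At receiver 1, the symbol $V$ contributes at most $\sqrt2\,c/q$ more.

Last, receiver 1 removes $U$ from (\ref{eq:s1}) and estimates $V+\sum_jW_j$. This sum lies on a grid of spacing $c/(pq)\ge1/5$, and the error is at most $\Theta$. Reducing the sum modulo $c/q$ in each real dimension gives $V$.
\end{IEEEproof}

A pair of slots has $2\nu$ real dimensions. Up to $O(\theta)$, each user $j\ge2$ therefore achieves $\frac12\log q$, and user 1 achieves $\frac12\log q+\log p$. These are the coordinates of $\bv_1$ up to $O(1)$.

\subsection{Outer Bound}
If $z$ is standard Gaussian, its density is bounded, and so $\Exp\log|xz+y|\ge\log|x|-O(1)$ for all constants $x$ and $y$. Apply this in turn to the $k-1$ entries in Lemma~\ref{lem:det}:
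\[
\Exp\log|\det\bG^S|\ge\log\eps^{k-1}+\Exp\log|\gamma|-O(k).
\]
Since $|\gamma|\ge\Theta^{-k}$, we get $D_S=O(|S|\theta)$. By (\ref{eq:theta}), the error in Theorem~\ref{thm:outer} is at most $g|S|$ for some $g=O(\log K)$.

Now reduce every rate of a point in $\cC$ by $g$, stopping at zero. To check (\ref{eq:R}) for a set $S$, apply Theorem~\ref{thm:outer} to the users of $S$ whose rates remain positive. The reduced point lies in $\cR$.

\subsection{Capacity Region}
The two bounds agree, and we have proved our main result.

\begin{thm}
\label{thm:main}
For all $K\ge2$, $P>0$ and $0<\eps\le1$, the ergodic capacity region of the real or complex Rician interference channel is within $O(\log K)$ bits of the polytope $\cR$ in (\ref{eq:R}). The implied constant is absolute. In particular, the sum capacity is
\[
\frac12\log(1+P)+\frac{K-2}{4}\log(1+\eps^2P)+O(K\log K).
\]
\end{thm}

\begin{rem}
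The second term is the gain over a degraded channel. It is bounded until the scattered power $\eps^2P$ exceeds the noise power. For fixed $\eps$, the sum capacity approaches $K/2$ DoF with a deficit of $\frac{K-2}{2}\log(1/\eps)+O(K\log K)$ bits, and no scheme avoids this deficit. By (\ref{eq:krows}), the bound from full receiver cooperation has $K-1$ in place of the coefficient $K/2-1$ of $L_1$.
\end{rem}

\section{Capacity Region of $K$-user Constant Nearly Degraded Channels}
\label{sec:constant}

A constant channel offers no mirrored state. We separate the aligned signals arithmetically instead, following \cite{EO,Motahari}. In this section, constants may depend on $K$, $\bE$, $\alpha$ and the constellation, but not on $P$.

\subsection{Achievability}
By Lemma~\ref{lem:corners}, it is again enough to consider $\bv_1$. If $\alpha\ge1$, then $L_1=O(1)$ and time sharing suffices. So let $0<\alpha<1$, $J=\lceil1/\alpha\rceil$ and $x=\sqrt P$. Note that $\eps=x^{-\alpha}$.

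\begin{lem}
\label{lem:layers}
Let $\Gamma\subseteq\Gamma'$ be finitely generated additive subgroups of $\bbR$, and let $\|\cdot\|$ be the largest absolute coordinate in a fixed basis of $\Gamma'$. Assume that
\begin{enumerate}
\item[(i)] $f\,\Gamma\subseteq\Gamma'$ for every monomial $f$ of degree at most $J$ in the off-diagonal entries of $\bE$;
\item[(ii)] for some $c_0,\sigma>0$, all $i$, and all $(\phi,\psi)\ne(0,0)$ in $\Gamma'\times\Gamma'$, we have $|\phi+e_{ii}\psi|\ge c_0\|(\phi,\psi)\|^{-\sigma}$.
\end{enumerate}
Then $\eta\bv_1$ is achievable to within $O(1)$ bits, where $\eta=2\,\mathrm{rank}(\Gamma)/(\sigma+1)$.
\end{lem}
\begin{IEEEproof}
Cut $[0,1]$ at all points of the form $k\alpha$ or $1-k\alpha$ with $k$ an integer, and call the resulting intervals {\em layers}. Translation by $\alpha$ maps the layers in $[0,1-\alpha]$ bijectively onto the layers in $[\alpha,1]$. For a layer $\ell=[\tau,\tau+\omega]$, put
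\[
Q_\ell=\lfloor x^{\omega/(\sigma+1)}\rfloor,\qquad A_\ell=c_1x^{1-\tau}/Q_\ell ,
\]
where $c_1$ is small enough to meet the power constraint. Thus $\eps A_\ell=A_{\ell+\alpha}$ whenever $\ell\subseteq[0,1-\alpha]$. A symbol of layer $\ell$ is a uniform element of $\Gamma$ whose coordinates, in a fixed basis of $\Gamma$, lie in $\{1,\ldots,Q_\ell\}$. It has entropy $\frac12\eta\omega\log x-O(1)$.

Let $t_1=0$ and $t_j=e_{1j}$ for $j\ge2$. With independent symbols, the users send
\begin{align*}
X_1&=\sum_{\ell}A_\ell w_{1,\ell}+e_{11}\sum_{\ell\subseteq[0,\alpha]}A_\ell u_\ell,\\
X_j&=\frac1{1+\eps t_j}\sum_{\ell\subseteq[0,1-\alpha]}A_\ell w_{j,\ell},\qquad j\ge2 .
\end{align*}
Symbols that do not appear here are zero. For small $\eps$, the effective gains are
\[
\frac{h_{ij}}{1+\eps t_j}=1+\sum_{k\ge1}\eps^k(e_{ij}-t_j)(-t_j)^{k-1}.
\]
Multiplication by $\eps^k$ moves layer $\ell$ to layer $\ell+k\alpha$. The terms that are moved out of $[0,1]$ sum to $O(1)$. Hence
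\[
Y_i=\sum_\ell A_\ell\,y_{i,\ell}+O(1)+Z_i ,
\]
where the coefficients have the following form. For $\ell\subseteq[0,\alpha]$,
\[
y_{i,\ell}=\phi_{i,\ell}+e_{11}u_\ell,\qquad\phi_{i,\ell}=\textstyle\sum_jw_{j,\ell}.
\]
For $\ell\subseteq[\alpha,1]$,
\begin{align*}
y_{i,\ell}&=\phi_{i,\ell}+e_{ii}\psi_{i,\ell}+e_{i1}e_{11}u_{\ell-\alpha},\\
\psi_{i,\ell}&=\textstyle\sum_{k\ge1}(-t_i)^{k-1}w_{i,\ell-k\alpha},
\end{align*}
and $\phi_{i,\ell}$ collects the terms whose coefficients involve only off-diagonal entries. By (i), all $\phi_{i,\ell}$ and $\psi_{i,\ell}$ lie in $\Gamma'$ and have norm $O(Q_\ell)$.

Receiver $i$ treats the layers in order of increasing $\tau$. At layer $\ell$, it looks for the pair $(\phi_{i,\ell},u_\ell)$ or $(\phi_{i,\ell},\psi_{i,\ell})$. Given the earlier pairs, it can subtract the earlier layers and the term in $u_{\ell-\alpha}$. By (ii), distinct pairs give received values that are at least a constant times $x^{1-\tau-\omega}$ apart. The later layers, the $O(1)$ term and the noise together have root mean square $O(x^{1-\tau-\omega})$. By Lemma~\ref{lem:ow} and the chain rule, all the pairs have joint entropy $O(1)$ given $Y_i$.

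These pairs determine every $u_\ell$. The $\psi_{i,\ell}$ form a triangular system, which determines $w_{i,\ell}$ for all $\ell\subseteq[0,1-\alpha]$. At receiver 1 we have $e_{1j}-t_j=0$ for $j\ge2$, and $t_1=0$. So $\phi_{1,\ell}=\sum_jw_{j,\ell}$ in every layer, and this equals $w_{1,\ell}$ for $\ell\subseteq[1-\alpha,1]$.

Each $I(X_i;Y_i)$ is thus within $O(1)$ of the entropy of the symbols of user $i$. This entropy is $\frac12\eta(1+\alpha)\log x-O(1)$ for user 1 and $\frac12\eta(1-\alpha)\log x-O(1)$ for the others. Random coding achieves these rates.
\end{IEEEproof}

We apply the lemma in two ways.

First, suppose that the off-diagonal entries of $\bE$ are rational with common denominator $M$, and that the diagonal entries lie in $\bbQ(\sqrt2)\setminus\bbQ$. Take $\Gamma=\bbZ$ and $\Gamma'=M^{-J}\bbZ$. For $(\phi,\psi)\neq(0,0)$, the product of $\phi+e_{ii}\psi$ with its conjugate is a nonzero rational with bounded denominator. The conjugate is $O(\|(\phi,\psi)\|)$, so (ii) holds with $\sigma=1$. This gives $\eta=1$.

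Second, let $\Gamma$ and $\Gamma'$ be generated by the monomials of degree at most $s$ and $s+J$ in the off-diagonal entries. Let $r_s$ and $r_{s+J}$ count these monomials. We use the theorem of Kleinbock and Margulis \cite{KM} in the following form. If $1=f_0,f_1,\ldots,f_N$ are linearly independent real polynomials and $\delta>0$, then for almost every point $y$ there is $c_0>0$ such that
\[
\Big|\sum_kz_kf_k(y)\Big|\ge c_0\|z\|^{-N-\delta}\quad\text{for all } z\in\bbZ^{N+1}\setminus\{0\}.
\]
Apply this to the monomials generating $\Gamma'$ and their products with $e_{ii}$. For almost every $\bE$, condition (ii) then holds for all $s$, with $\sigma=2r_{s+J}$. Since $r_s$ is a polynomial in $s$, we have $\eta=2r_s/(2r_{s+J}+1)\to1$ as $s\to\infty$.

\subsection{Outer Bound}
Subtracting one row of $\bG^S$ from the others shows that $\eps^{1-k}\det\bG^S$ converges, as $\eps\to0$, to a polynomial $\Delta_S(\bE)$. In the limit $\gamma\to1$, so Lemma~\ref{lem:det} shows that $\Delta_S$ has a monomial with coefficient $\pm1$. In particular, $\Delta_S$ is not the zero polynomial.

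Call $\bE$ {\em regular} if all $e_{ii}$ and all $\Delta_S(\bE)$ are nonzero. The regular matrices form an open dense set of full measure. For regular $\bE$, both $\theta$ and $D_S$ stay bounded as $P\to\infty$. Theorem~\ref{thm:outer} then places $\cC$ inside $\cR$ up to $O(1)$ bits.

\subsection{Capacity Region}
The matrices in the first application of Lemma~\ref{lem:layers} are dense, and they remain dense after the irregular ones are removed. We arrive at the following theorem.

\begin{thm}
\label{thm:constant}
Consider the constant channel with $h_{ij}=1+P^{-\alpha/2}e_{ij}$, where $K\ge2$ and $\alpha>0$. Put $\bar\alpha=\min(\alpha,1)$.
\begin{enumerate}
\item[(a)] For almost every $\bE$, the region $\cC/(\frac12\log P)$ converges, as $P\to\infty$, to the set of $d\ge0$ with
\[
\sum_{i\in S}d_i\le\bar\alpha+(1-\bar\alpha)\frac{|S|}2\quad\text{for all }|S|\ge2 .
\]
In particular, the sum GDoF is $\bar\alpha+(1-\bar\alpha)K/2$.
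\item[(b)] For a dense set of $\bE$, the region $\cC$ is within $O(1)$ bits of $\cR$ as $P\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The sum GDoF moves linearly from the value $K/2$ of \cite{Motahari} to the value $1$ of the degraded channel. For $K\ge3$, diagonal matrices $\bE$ are not regular. The outer bound therefore makes no claim about the symmetric channel of \cite{OEN}, in which the interference is aligned from the start.
\end{rem}

\section{Conclusion}
\label{sec:conclude}
A single polytope describes the passage from degraded to generic $K$-user interference channels. It is the capacity region to within $O(\log K)$ bits per user under Rician fading, and it is the GDoF region for almost every constant perturbation. The results are approximations, and they leave the exact capacity region open even for two degraded users. The gap also grows with the spread of the strengths $|a_i|$ and $|b_j|$. Removing that dependence, and allowing a line-of-sight matrix of higher rank, are the natural next problems.

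\end{document}
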